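\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{Pf}{\par\noindent{\sc Proof.~}}{\ $\Box$\par\smallskip}
\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{rem}[defn]{Remark}
\newtheorem{constr}[defn]{Construction}
\newtheorem{nota}[defn]{Notation}

\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\renewcommand{\P}{{\mathbb P}}
\renewcommand{\O}{{\cal O}}
\newcommand{\I}{{\cal I}}
\newcommand{\J}{{\cal J}}
\newcommand{\U}{{\cal U}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\NL}{\operatorname{NL}}

\title{On the singularities of the Hilbert scheme of curves in
three-dimensional projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}
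\begin{document}
\maketitle

\begin{abstract}\noindent
We show that the Hilbert scheme of smooth space curves satisfies Murphy's law
for hypersurface singularities, up to stable equivalence. If $f=0$ is any such
singularity of finite type over $\Z$, with residue characteristic different
from $2$, then for some $N$ the singularity $f+u_1v_1+\ldots+u_Nv_N=0$ appears
on $\Hilb(\P^3)$ at a smooth, irreducible curve, scheme-theoretically and up to
a smooth factor. The proof goes through the Noether--Lefschetz locus of
surfaces containing a configuration of lines.
\end{abstract}

\section{Introduction}
Ever since Mumford \cite{Mu1} found a generically nonreduced component of the
Hilbert scheme of smooth space curves, one has wanted to know which
singularities the Hilbert scheme can have at a smooth curve. Fantechi and
Pardini \cite{FP} showed that any number $n\ge3$ of components can pass through
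such a point, and Vakil \cite{Va} then proved Murphy's law: up to smooth
factors, every singularity of finite type over $\Z$ occurs. In both results the
ambient dimension is allowed to grow, and Vakil asks what happens in $\P^3$.
There the literature provides many components \cite{EHM}, many nonreduced ones
(see for instance \cite{Kl1}, \cite{Da2}), and quadratic equations at curves
whose Rao module has small diameter \cite{Kl2}. We know of no published
universality theorem for the Hilbert scheme of curves in $\P^3$.

We prove one here. Recall that two hypersurface singularities are called stably
equivalent if they become isomorphic after nondegenerate quadratic forms in new
variables are added to their equations. This is the equivalence under which
such singularities are usually classified \cite{AGV}. We work over an
algebraically closed field of characteristic different from $2$; the precise
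conventions are in \S 2.

\smallskip\noindent
{\bf Theorem \ref{main}.} {\em Let $X=\{f=0\}$ be a singular hypersurface germ
of finite type over $\Z$. Then there are an integer $N$ and a smooth,
irreducible curve $C\subset\P^3$ such that the germ of the Hilbert scheme at
$[C]$ is smoothly equivalent to $\{f+u_1v_1+\ldots+u_Nv_N=0\}$.}

\smallskip
As the Hilbert scheme is defined over $\Z$, this determines exactly which
stable classes of hypersurface singularities occur on it. Over $\C$, the
theorem applies to every polynomial $f$ with algebraic coefficients. The added
terms change neither the singular scheme of $f=0$ nor, by \cite{Kn}, its
category of matrix factorizations. An arbitrary scheme $f_1=\ldots=f_m=0$
enters through the hypersurface $\sum y_if_i=0$ (corollary \ref{allsing}). All
of this can be arranged at points where the Hilbert scheme is normal, so the
phenomenon is independent of nonreducedness and of the crossing of components.
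We do not answer Vakil's question in its strict form, since we can neither
remove the terms $u_jv_j$ nor realize a germ with several equations directly.

The proof has three steps. Using Mn\"ev's theorem, we first find two sets
$\Gamma_1$, $\Gamma_2$ of skew lines whose incidence scheme has the singularity
$X$. Next we choose a smooth surface through these lines, with a prescribed
second fundamental form at each intersection point. For this choice, a general
linear combination of the equations of the Noether--Lefschetz locus of
$\Gamma_1-\Gamma_2$ has the form $f+\sum u_jv_j$. Lastly we pass to a curve on
the surface and attach lines to it, which discards all the equations except
one general combination.

Some of the ingredients are borrowed. Mn\"ev's theorem is also the starting
point of \cite{Va}. Hodge loci of combinations of incident lines, and their
excess tangent vectors, were studied by Dan \cite{Da1} and Kloosterman
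\cite{Ko}. The comparison with Hilbert schemes by means of flags is used in
\cite{Kl1} and \cite{Da2}, and lowering $h^1$ of the normal bundle by attaching
lines goes back to Hartshorne and Hirschowitz \cite{HH}.

\section{Notation and preliminaries}
Let $k$ be an algebraically closed field of characteristic different from $2$.
We put $\Lambda=k$ in characteristic zero, and otherwise let $\Lambda$ be the
ring of Witt vectors of $k$. The reader may well assume $\Lambda=k=\C$.

By a ring we mean a complete noetherian local $\Lambda$-algebra with residue
field $k$. A {\em germ} $X$ is the functor on artinian rings pro-represented by
a ring $\O_X$; its tangent space is $T_X=X(k[\eps])$. A small extension is a
surjection $R'\to R$ of artinian rings with one-dimensional kernel $k\eps$. A
morphism $X\to Y$ is smooth if it has the lifting property for small
extensions, or equivalently if $\O_X$ is a power series ring over $\O_Y$. We
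write $X\sim Y$, and call the germs smoothly equivalent, if some power series
rings over $\O_X$ and over $\O_Y$ are isomorphic. A germ is {\em of finite type
over $\Z$} if it is the completion at a $k$-point of $Y\otimes\Lambda$, for a
scheme $Y$ of finite type over $\Z$.

Let $P$ be a power series ring over $\Lambda$, with maximal ideal $\m$. The
differential $da$ of $a\in\m$ is its class in $\m/(\m^2+\m_\Lambda P)$. A
presentation $\O_X=P/I$ is minimal if $da=0$ for all $a\in I$. If $da=0$ and
$v,h$ are tangent vectors, the value of $a$ on $\eps v+th$, in
$k[\eps,t]/(\eps^2,t^2)$, is written $\eps t\Hess a(v,h)$.

For a curve $D\subset\P^3_k$, we denote by $N_D$ its normal sheaf and by $H(D)$
the germ of $\Hilb(\P^3_\Lambda)$ at $[D]$. We let $V_j$ be the space of forms
of degree $j$ on $\P^3_k$, and fix a generator $\Omega$ of $K_{\P^3}(4)$. The
symbol $\pm$ stands for a sign which depends only on conventions, and not on
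the curves or surfaces involved.

\begin{defn}{\rm A {\em singular hypersurface germ} is a germ $X$ with
$\O_X=\Lambda[[x]]/(f)$, where $x=(x_1,\ldots,x_n)$, $f\ne0$ and $df=0$. Its
$N$-th suspension $\Sigma^NX$ is the germ with ring
$$\Lambda[[x,u_1,\ldots,u_N,v_1,\ldots,v_N]]/(f+u_1v_1+\ldots+u_Nv_N).$$
}\end{defn}
The germ $X$ determines $f$ up to a change of coordinates and a unit. The unit
can be absorbed in the $u_j$'s, so $\Sigma^NX$ depends only on $X$ and $N$.

\begin{defn}\label{geneq}{\rm Let $H$ and $Y$ be germs, and let $\O_H=P/I$ be a
minimal presentation. We say that {\em the general equation of $H$ is of type
$Y$} if the vector space $I/\m I$ has a nonempty Zariski open subset $\U$ with
the following property. For every finite set of new variables $t$, and every
$a\in IP[[t]]$ whose class in $IP[[t]]/(\m,t)IP[[t]]=I/\m I$ lies in $\U$, the
germ with ring $P[[t]]/(a)$ is smoothly equivalent to $Y$.
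}\end{defn}
Adjoining variables to $P$ changes neither $I/\m I$ nor the validity of this
property. Hence it depends only on the smooth equivalence class of $H$.

We use the theorem of Mn\"ev and Sturmfels in the scheme-theoretic form proved
by Lee and Vakil.

\begin{thm}\label{mnev}
Let $X$ be a germ of finite type over $\Z$. There is a finite configuration of
distinct points and distinct lines in $\P^2_k$ such that the ring of its
incidence-preserving deformations is a power series ring over $\O_X$.
\end{thm}
\begin{Pf} By \cite{LV}, theorem 1.3 and \S 2.1, every point of a scheme of
finite type over $\Z$ is in the image of a smooth morphism from an incidence
scheme of points and lines. In \cite{LV} four of the points are kept fixed as a
projective frame; letting them move adds a factor $PGL_3$.
\end{Pf}

\begin{rem}\label{union}{\rm Let $D_1$, $D_2$ be smooth curves meeting in a
finite set $Z$, with distinct tangents at each point of $Z$. Let $D_1'$, $D_2'$
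be deformations over an artinian ring which have a common section through each
point of $Z$. By Nakayama's lemma $D_1'\cap D_2'$ is the union $Z'$ of these
sections. The sequence
$0\to\O_{D_1'\cup D_2'}\to\O_{D_1'}\oplus\O_{D_2'}\to\O_{Z'}\to0$ then shows
that $D_1'\cup D_2'$ is a flat deformation of $D_1\cup D_2$, whose formation
commutes with base change.
}\end{rem}

\begin{lem}\label{bertini}
Let $D\subset\P^3$ be a nodal curve. Let $\J\subset\I_D$ be an ideal sheaf
which equals $\I_D$ away from the nodes, and whose stalk at each node contains
the equation of a smooth surface germ. For $d\gg0$, a general element of
$H^0(\J(d))$ defines a smooth surface.
\end{lem}
\begin{Pf} Assume that $\J(d-1)$ is globally generated. Being singular at $p$
imposes on $H^0(\J(d))$ four conditions if $p\notin D$, two if $p$ is a smooth
point of $D$, and at least one if $p$ is a node. These points vary in dimension
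$3$, $1$ and $0$ respectively.
\end{Pf}

Let $S=\{F=0\}$ be a smooth surface of degree $d$, and let $U$ be the germ at
$F$ of the affine space of forms of degree $d$; thus $T_U=V_d$. For a line
bundle $L$ on $S$, let $\NL(L)\subset U$ consist of the deformations of $S$ to
which $L$ extends. Since $H^1(\O_S)=0$, the relative Picard scheme is
unramified. So the extension is unique up to isomorphism, and $\NL(L)$ is a
closed subgerm of $U$.

\begin{lem}\label{flag}
{\rm(1)} If $D\subset S$ is an effective divisor such that
$H^1(\I_D(d))=H^1(\I_D(d-4))=0$, then $H(D)\sim\NL(\O_S(D))$.

\noindent{\rm(2)} For every $L$ there is a smooth, irreducible curve $C$ with
$H(C)\sim\NL(L)$.

\noindent{\rm(3)} For every nodal curve $D\subset\P^3$ there is a smooth,
irreducible curve $C$ with $H(C)\sim H(D)$.
\end{lem}
\begin{Pf} (1) Consider the germ of pairs $(D',F')\in H(D)\times U$ such that
$F'$ vanishes on $D'$. It is smooth over $H(D)$ because $H^1(\I_D(d))=0$. As
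$D'$ is a relative Cartier divisor on the surface $F'=0$, this germ also maps
to $\NL(\O_S(D))$. That map is smooth as well, since the obstructions to
lifting a section lie in $H^1(\O_S(D))$, which is dual to $H^1(\I_D(d-4))$.

(2) Take a general $C\in|L(m)|$, with $m\gg0$. Then
$H^1(\I_C(j))=H^1(S,L^{-1}(j-m))$ vanishes for $j=d$ and $j=d-4$, and
$\NL(L(m))=\NL(L)$.

(3) By lemma \ref{bertini}, $D$ lies on a smooth surface whose degree is large
enough for (1) to apply. Now use (2).
\end{Pf}

\begin{nota}\label{eqs}{\rm Let $R'\to R$ be a surjection whose kernel
$\mathfrak a$ has square zero, and let $F'\in U(R')$ reduce to a point of
$\NL(L)(R)$. The obstruction to extending the line bundle over $R'$ lies in
$$H^2(S_R,\O)\otimes_R\mathfrak a=H^3(\P^3_\Lambda,\O(-d))\otimes_\Lambda
\mathfrak a.$$
It commutes with base change, and it is additive for tensor products of line
bundles defined over $R$. Given $g\in V_{d-4}$, fix a lifting of $g$ to
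$\Lambda$; pairing the obstruction with it gives an element of $\mathfrak a$.

Let $I_L\subset\O_U$ be the ideal of $\NL(L)$. Apply the above to the artinian
quotients of $\O_U/I_L^2$, pass to the limit, and lift the resulting element of
$I_L/I_L^2$ to $s_g\in I_L$. By base change, for every $F'$ as above, $s_g(F')$
is the pairing of the obstruction with $g$.

Let now $D\subset S$ be a smooth curve, possibly disconnected, and let
$\delta:H^0(\O_D(d))\to H^1(N_{D/S})$ be the coboundary map of
$$0\longrightarrow N_{D/S}\longrightarrow N_D
\stackrel{dF}{\longrightarrow}\O_D(d)\longrightarrow0.$$
The residue of $\Omega/F$ identifies $\O_D(d-4)$ with
$K_S|_D=N_{D/S}^*\otimes\omega_D$. Using Serre duality we define
$$\lambda_D^F:H^0(\O_D(d-4))\times H^0(\O_D(d))\to k,\qquad
\lambda_D^F(\theta,\varphi)=\langle\theta,\delta\varphi\rangle.$$
Forms appearing as arguments of $\lambda_D^F$ are understood to be restricted
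to $D$.
}\end{nota}

\begin{lem}\label{residue}
{\rm(1)} For $v\in V_d$, the curve $D$ extends to the surface $F+\eps v=0$ if
and only if $\lambda_D^F(\,\cdot\,,v)=0$.

\noindent{\rm(2)} Let $R'\to R$ be a small extension, $F'\in U(R')$ and
$D'\in H(D)(R')$. Assume that $F'|_{D'}=\eps\varphi$, with
$\varphi\in H^0(\O_D(d))$. Then the obstruction to extending the line bundle
$\O(D'\otimes R)$ over $R'$, paired with $g$, is
$\pm\eps\lambda_D^F(g,\varphi)$.

\noindent{\rm(3)} Let $\xi$ be a rational section of $N_D^*\otimes\omega_D$
with at most simple poles, at the points $p$ of a finite set $Z$, and with
residues $r_p\,dF_p$, where $r_p$ is in the fibre of $\O(-d)$ at $p$. Define
$\theta$ by $dF\wedge\xi=\theta\,\Omega$. Then $\theta$ is a regular section of
$\O_D(d-4)$, and
$$\lambda_D^F(\theta,\varphi)=\pm\sum_{p\in Z}r_p\,\varphi(p).$$
\end{lem}
\begin{Pf} In the situation of (2), choose local sections $n_\alpha$ of $N_D$
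with $dF(n_\alpha)=\varphi$. Moving $D'$ by $-\eps n_\alpha$ gives local
liftings of $D'\otimes R$ which lie on $F'=0$. Hence the obstruction to lifting
$D'\otimes R$ inside this surface is $\pm\delta\varphi$, and (1) follows by
Serre duality. The obstruction for the line bundle is, up to sign, the image of
this class under the semiregularity map $H^1(N_{D/S})\to H^2(\O_S)$, which is
the transpose of the restriction $H^0(K_S)\to H^0(K_S|_D)$ (\cite{Mu2}, lecture
23; \cite{Bl}). This proves (2).

In (3), $\theta$ is regular because the residues of $\xi$ are proportional to
$dF$. As a section of $N_{D/S}^*\otimes\omega_D$, it is the restriction of
$\pm\xi$ to $N_{D/S}$. Enlarge $Z$ so that it meets every component of $D$.
Lift $\varphi$ to a section $n_0$ of $N_D$ near $Z$, and to a section $n_1$ on
$D\setminus Z$. Then
$\lambda_D^F(\theta,\varphi)=\pm\sum_{p\in Z}{\rm Res}_p\,\xi(n_0-n_1)$. The
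residues of $\xi(n_1)$ add up to zero, and
${\rm Res}_p\,\xi(n_0)=r_p\varphi(p)$.
\end{Pf}

\section{Noether--Lefschetz loci of surfaces in $\P^3$}
This section leads to theorem \ref{nlthm}, which provides a Noether--Lefschetz
locus whose general equation is a suspension of a given singularity. We fix
throughout a singular hypersurface germ $X$ of finite type over $\Z$, with
$\O_X=\Lambda[[x]]/(f)$.

\begin{defn}{\rm A {\em grid} is a curve $\Gamma=\Gamma_1\cup\Gamma_2$ in
$\P^3$, where each $\Gamma_i$ is a union of pairwise disjoint lines and no line
belongs to both. It is a nodal curve, with set of nodes
$Z=\Gamma_1\cap\Gamma_2$. We let $M(\Gamma)$ be the germ of those deformations
of the lines of $\Gamma$ in which any two incident lines keep a common section.

For $p\in Z$, let $Q_p$ be the one-dimensional space
$T_p\P^3/(T_p\Gamma_1+T_p\Gamma_2)$, and consider the map
$$\rho:H^0(N_{\Gamma_1})\oplus H^0(N_{\Gamma_2})\to\bigoplus_{p\in Z}Q_p,
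\qquad(n_1,n_2)\mapsto(n_1(p)-n_2(p))_p,$$
whose kernel is $T_{M(\Gamma)}$. Borrowing a word from rigidity theory, we call
{\em stress} an element $y=(y_p)\in\bigoplus Q_p^*$ which vanishes on the image
of $\rho$.
}\end{defn}

\begin{lem}\label{grid}
There is a grid $\Gamma$ such that $\O_{M(\Gamma)}$ is a power series ring over
$\O_X$.
\end{lem}
\begin{Pf} Take a plane configuration as in theorem \ref{mnev}. In general
affine coordinates $(a,b)$, its points are at finite distance, have distinct
abscissae and distinct ordinates, and its lines have equations
$b=\alpha a+\beta$ with $\alpha\ne0$.

Write $k^4=E_1\oplus E_2$, with $E_i=k^2$. Let $A(a,b)$ be the line joining
$a\in\P(E_1)=\P^1$ to $b\in\P(E_2)=\P^1$. Let $B(c,\alpha,\beta)$ be the line
given by the graph of
$$c\begin{pmatrix}\alpha&\beta\\0&1\end{pmatrix}:E_1\to E_2,
\qquad c\alpha\ne0.$$
It meets $A(\infty,\infty)$, and for finite $a,b$ it meets $A(a,b)$ exactly
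when $b=\alpha a+\beta$. Let $\Gamma_1$ consist of $A(\infty,\infty)$ and of
one line $A(a,b)$ for each point of the configuration. Let $\Gamma_2$ consist
of $\P(E_1)$, $\P(E_2)$ and of one line $B(c,\alpha,\beta)$ for each line of
the configuration. If the scalars $c$ are general, this is a grid.

The group $PGL_4$ acts transitively, with smooth orbit map, on triples formed
by two skew lines and a transversal. So $M(\Gamma)$ is the product of a smooth
germ and of the subgerm on which $\P(E_1)$, $\P(E_2)$ and $A(\infty,\infty)$
stay fixed. On this subgerm the other lines are uniquely of the form $A(a',b')$
and $B(c',\alpha',\beta')$, with parameters in the artinian base ring. Two such
lines have a common section if and only if $b'=\alpha'a'+\beta'$. Thus the
subgerm is the germ of the plane configuration, with the free parameters $c'$
added.
\end{Pf}

\begin{lem}\label{redundant}
The grid in lemma {\rm\ref{grid}} can be chosen so that for each $p\in Z$ there
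is a stress $y$ with $y_p\ne0$.
\end{lem}
\begin{Pf} Consider first a grid $G$ formed by four lines $A_1,\ldots,A_4$ of
one ruling of a smooth quadric and four lines $B_1,\ldots,B_4$ of the other.
Over an artinian ring, three skew lines lie on a unique quadric
$\P^1\times\P^1$, and the lines having a section in common with each of them
are those of the opposite ruling. This has two consequences.

First, $M(G)\to M(A_1\cup B_1)$ is smooth. Indeed, to extend a deformation of
$A_1\cup B_1$ one chooses deformations of $A_2$ and $A_3$ meeting that of
$B_1$. One then chooses the four remaining lines freely in the rulings of the
quadric through the deformations of $A_1,A_2,A_3$.

Second, the incidence of $A_4$ and $B_4$ follows from the other fifteen. Over
$k[\eps]$ this says that the component of $\rho$ at $A_4\cap B_4$ is a linear
combination of the others. So $G$ has a stress which is nonzero at this node.
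After renumbering, the same holds for each node of $G$.

Now let $A_1\cap B_1$ be a node of $\Gamma$. A general quadric through
$A_1\cup B_1$ is smooth and contains no other line of $\Gamma$. Add to $\Gamma$
three general lines of each of its rulings; they meet no old line except $A_1$
or $B_1$. We get a grid $\Gamma'\supset G$ such that $M(\Gamma')\to M(\Gamma)$
is smooth. The stresses of $G$, extended by zero, are stresses of $\Gamma'$;
they take care of $A_1\cap B_1$ and of all the new nodes. Repeat this for each
node of the original grid.
\end{Pf}

\begin{constr}\label{stress}{\rm Fix $\Gamma$ as in lemma \ref{redundant}, and
put $M=M(\Gamma)$. Since $M$ is not smooth, there are a small extension
$R'\to R$ and a point $\mu\in M(R)$ which does not lift to $M(R')$. Lift its
lines arbitrarily, obtaining $\Gamma_1'$ and $\Gamma_2'$ over $R'$. For
$p\in Z$, lift the common section through $p$ to sections $p_i$ of $\Gamma_i'$.
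The difference $p_1-p_2$ is $\eps$ times a tangent vector at $p$; let $e_p$ be
the class of this vector in $Q_p$. The two lifted lines have a common section
exactly when $e_p=0$, and changing the liftings changes $e=(e_p)$ by an
arbitrary element of the image of $\rho$. Hence $e$ is not in this image. As
$k$ is infinite, we can fix a stress $y$ such that
$$y(e)\ne0,\qquad y_p\ne0\quad\mbox{for all }p\in Z.$$

Regard $y_p$ as a conormal vector to $\Gamma_i$ at $p$. Since $y$ is a stress,
$\sum y_p(n(p))=0$ for all $n\in H^0(N_{\Gamma_i})$. By Serre duality there
are, for $i=1,2$, sections
$$\xi_i\in H^0(N_{\Gamma_i}^*\otimes\omega_{\Gamma_i}(Z))\qquad\mbox{with}
\qquad{\rm Res}_p\,\xi_i=y_p\quad\mbox{for all }p\in Z.$$
For any $d$ and any $F\in H^0(\I_\Gamma(d))$, define $\theta_i(F)$ by
$dF\wedge\xi_i=\theta_i(F)\,\Omega$. As $dF_p\in Q_p^*$ is proportional to
$y_p$, this is a regular section of $\O_{\Gamma_i}(d-4)$. It depends linearly
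on $F$, so we get a linear map
$$\Delta:H^0(\I_\Gamma(d))\to H^0(\O_Z(d-4)),\qquad
\Delta(F)=\theta_1(F)|_Z-\theta_2(F)|_Z.$$
}\end{constr}

\begin{lem}\label{Delta}
For $d\gg0$ the map $\Delta$ is surjective, and a general element of its kernel
defines a smooth surface.
\end{lem}
\begin{Pf} Choose affine coordinates $(u,v,z)$ centred at $p\in Z$, such that
$\Gamma_1$ is locally the $u$-axis and $\Gamma_2$ the $v$-axis. Then
$y_p=c\,dz$ with $c\ne0$, and
$$\xi_1=\Big(\big(\tfrac cu+c_1\big)dz+a\,dv\Big)\otimes du,\qquad
\xi_2=\Big(\big(\tfrac cv+c_2\big)dz+b\,du\Big)\otimes dv,$$
where $a,b,c_1,c_2$ are regular at $p$. Write $F=\alpha z+\beta uv$. Then
$dF=\alpha\,dz+\beta u\,dv$ along $\Gamma_1$ and $dF=\alpha\,dz+\beta v\,du$
along $\Gamma_2$. At $p$ we find
$$dF\wedge\xi_1=(c\beta-a\alpha)\,du\wedge dv\wedge dz,\qquad
dF\wedge\xi_2=(b\alpha-c\beta)\,du\wedge dv\wedge dz.$$
So, up to a nonzero factor, the component of $\Delta(F)$ at $p$ is
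$$2c\,\beta(p)-(a(p)+b(p))\,\alpha(p).$$
Since $2c\ne0$, the map $\Delta$ is induced by a surjection of sheaves
$\I_\Gamma\to\O_Z(-4)$ which does not depend on $d$. The kernel $\J$ of this
surjection contains at each node an element with $\alpha(p)\ne0$. The two
assertions follow from the vanishing of $H^1(\J(d))$ and from lemma
\ref{bertini}.
\end{Pf}

The ratio $\beta(p)/\alpha(p)$ determines the second fundamental form of the
surface at $p$, and this is what the equation $\Delta(F)=0$ prescribes. We are
going to work with the divisor $\Gamma_1-\Gamma_2$. For $\Gamma_1+\Gamma_2$ one
would have to replace $\xi_2$ by $-\xi_2$, and $\beta$ would drop out of the
formula.

\begin{nota}\label{setup}{\rm Fix $d\ge4$ such that lemma \ref{Delta} holds and
$H^1(\I_\Gamma(j))=H^1(\I_{\Gamma_i}(j))=0$ for $j\ge d-4$. Fix a smooth
surface $S=\{F=0\}$ with $\Delta(F)=0$, and let
$$L=\O_S(\Gamma_1-\Gamma_2).$$
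The sections $\theta_1(F)$ and $\theta_2(F)$ agree on $Z$, so they are the
restrictions of a form $g\in V_{d-4}$. Let $s=s_g\in I_L$ be the corresponding
equation of $\NL(L)$. Finally, let $W$ be the germ parametrizing a deformation
$F'$ of $F$ together with deformations of the lines of $\Gamma$ lying on the
surface $F'=0$.
}\end{nota}

\begin{lem}\label{W}
The projection $W\to U$ identifies $W$ with a closed subgerm of $\NL(L)$.
Forgetting $F'$ defines a smooth morphism $W\to M$.
\end{lem}
\begin{Pf} A line has normal bundle $\O(2-d)$ in $S$, so $T_W\to T_U$ is
injective and $W\to U$ is a closed embedding. The deformed lines are relative
Cartier divisors, hence $L$ extends over $W$. Two incident lines meet
transversally on $S$, so their deformations intersect in a section. This gives
the morphism $W\to M$, which is smooth by remark \ref{union} and the vanishing
of $H^1(\I_\Gamma(d))$.
\end{Pf}

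\begin{prop}\label{key}
{\rm(1)} The differential of $s\in\O_U$ is zero.

\noindent{\rm(2)} Let $R'\to R$ and $\mu$ be as in construction
{\rm\ref{stress}}. If $F'\in U(R')$ reduces to a point of $W(R)$ lying over
$\mu$, then $s(F')\ne0$.

\noindent{\rm(3)} If $v\in T_{\NL(L)}$ and $\Hess s(v,h)=0$ for all
$h\in H^0(\I_\Gamma(d))$, then $v\in T_W$.
\end{prop}
\begin{Pf} Put $\lambda_i=\lambda_{\Gamma_i}^F$, and write $y_p=r_p\,dF_p$.
Consider any small extension, and deformations $F'$, $\Gamma_1'$, $\Gamma_2'$
over the larger ring such that $F'|_{\Gamma_i'}=\eps\varphi_i$. Since
$g|_{\Gamma_i}=\theta_i(F)$, parts (2) and (3) of lemma \ref{residue} give
\begin{equation}\label{value}
s(F')=\pm\eps\big(\lambda_1(g,\varphi_1)-\lambda_2(g,\varphi_2)\big)
=\pm\eps\sum_{p\in Z}r_p\big(\varphi_1(p)-\varphi_2(p)\big).
\end{equation}

(1) Take $F'=F+\eps v$ and keep the lines constant. Both $\varphi_i$ are
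restrictions of $v$, so (\ref{value}) vanishes.

(2) Use the liftings $\Gamma_i'$ and $p_i$ of construction \ref{stress}. In an
affine chart at $p$ we have
$\eps(\varphi_1(p)-\varphi_2(p))=F'(p_1)-F'(p_2)=\eps\,dF_p(e_p)$. Thus
(\ref{value}) equals $\pm\eps\,y(e)\ne0$.

(3) Let $h\in H^0(\I_\Gamma(d))$ and $F_t=F+th$. Let $T$ be the open subset of
the affine line on which $F_t$ defines a smooth surface, and for $t\in T$ put
$\lambda_i^t=\lambda_{\Gamma_i}^{F_t}$. The obstruction to extending
$\O(\Gamma_i)$ from the family $F_t=0$ over $T$ to the family $F_t+\eps v=0$
over $T\otimes k[\eps]$ commutes with base change. Restrict it first to the
points of $T$. Every $\theta\in H^0(\O_{\Gamma_i}(d-4))$ is the restriction of
a form, so lemma \ref{residue}, (2) shows that $\lambda_i^t(\theta,v)$ is a
regular function of $t$. Restricting it next to $k[t]/(t^2)$, we see that
$\pm\Hess s(v,h)$ is the derivative at $t=0$ of
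$$\psi(t)=\lambda_1^t(g,v)-\lambda_2^t(g,v).$$
The sections $\xi_1$ and $\xi_2$ have the same residues, so lemma
\ref{residue}, (3), applied to $F_t$, gives
$\lambda_1^t(\theta_1(F_t),v)=\lambda_2^t(\theta_2(F_t),v)$. As
$\theta_i(F_t)=g|_{\Gamma_i}+t\theta_i(h)$, it follows that
$$\psi(t)=-t\big(\lambda_1^t(\theta_1(h),v)-\lambda_2^t(\theta_2(h),v)\big).$$
Define a linear form $\Phi$ on
$H^0(\O_{\Gamma_1}(d-4))\oplus H^0(\O_{\Gamma_2}(d-4))$ by
$$\Phi(\theta,\theta')=\lambda_1(\theta,v)-\lambda_2(\theta',v).$$
We have shown that $\Hess s(v,h)=\pm\Phi(\theta_1(h),\theta_2(h))$.

Because $v$ is tangent to $\NL(L)$, the form $\Phi$ vanishes on the image of
$V_{d-4}$, which consists of all pairs that agree on $Z$. By assumption it also
vanishes on the pairs $(\theta_1(h),\theta_2(h))$. Since $\Delta$ is
surjective, these two kinds of pairs span the whole space. Hence $\Phi=0$, that
is, $\lambda_1(\,\cdot\,,v)$ and $\lambda_2(\,\cdot\,,v)$ are both zero. By
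lemma \ref{residue}, (1), this means that $v\in T_W$.
\end{Pf}

\begin{thm}\label{nlthm}
Let $S$ and $L$ be as in {\rm\ref{setup}}, and let
$N=\dim T_{\NL(L)}-\dim T_W$. Then the general equation of $\NL(L)$ is of type
$\Sigma^NX$.
\end{thm}
\begin{Pf} Divide $\O_U$ by a maximal set of elements of $I_L$ with independent
differentials. This gives a power series ring $P$ and a minimal presentation
$\O_{\NL(L)}=P/I$. Let $J\supset I$ be the ideal of $W$ in $P$.

By lemmas \ref{grid} and \ref{W} we have $P/J=\Lambda[[x,w]]/(f(x))$, where the
functions $x$ are pulled back from $M$. This presentation is minimal. Hence we
can lift $x$ and $w$ to $P$, and complete them to a system of coordinates by
elements $\sigma_1,\ldots,\sigma_N$ of $J$. Then
$$P=\Lambda[[x,w,\sigma]],\qquad J=(f,\sigma_1,\ldots,\sigma_N).$$
The subspace $T_W\subset T_{\NL(L)}$ is defined by $d\sigma=0$. Let $T_0$ be
the subspace defined by $dx=d\sigma=0$. It contains $H^0(\I_\Gamma(d))$, which
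is the kernel of $T_W\to T_M$.

Every $a\in I$ can be written as
\begin{equation}\label{shape}
a=cf+\sigma_1\kappa_1+\ldots+\sigma_N\kappa_N,
\end{equation}
and $\kappa_j\in\m$ because $da=df=0$. For $h\in T_0$ and any tangent vector
$v$ we have $\Hess a(v,h)=\sum d\sigma_j(v)\,d\kappa_j(h)$. Consider the
following two conditions on $a$:
\begin{itemize}
\item[(a)] $a\notin\m J$;
\item[(b)] the map $T_{\NL(L)}/T_W\to T_0^*$ induced by $\Hess a$ is injective.
\end{itemize}
They depend only on the class of $a$ in $I/\m I$, and they define a Zariski
open subset $\U$ of this space.

We claim that the image of $s$ in $I$ satisfies both. Condition (b) follows
from parts (1) and (3) of proposition \ref{key}. For (a), lift $\mu$ to a point
of $W(R)$, which is possible as $W\to M$ is smooth. Then lift the resulting
homomorphism $P\to R$ to $P\to R'$. The latter maps $J$ into $k\eps$, hence
kills $\m J$. It does not kill $s$, by part (2) of the proposition. So $\U$ is
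not empty.

Now let $t$ be new variables, and let $a\in IP[[t]]$ have its class in $\U$.
Write $a$ as in (\ref{shape}), with coefficients in $P[[t]]$. By (a), $c$ is a
unit. By (b), the restrictions of $d\kappa_1,\ldots,d\kappa_N$ to $T_0$ are
linearly independent. Therefore $x$, $u_j=\sigma_j$ and $v_j=\kappa_j/c$ are
part of a system of coordinates of $P[[t]]$, in which
$a=c\,(f(x)+\sum u_jv_j)$.
\end{Pf}

\section{The Hilbert scheme of curves in $\P^3$}
It remains to realize the general equation of a Hilbert scheme as a Hilbert
scheme in its own right. We recall how equations and obstructions are related.
Let $D$ be a curve which is locally a complete intersection, and let
$\O_{H(D)}=P/I$ be a minimal presentation. For $n\gg0$, a nonzero linear form
$\tau$ on $I/\m I$ defines a small extension
\begin{equation}\label{small}
P/(I_\tau+\m^n)\to P/(I+\m^n),
\end{equation}
where $I_\tau$ is the kernel of $\tau$ in $I$. The obstruction to lifting the
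universal curve along it is an element $o(\tau)\in H^1(N_D)$. The map $o$ is
linear and injective. Its transpose is thus a surjection
$$\pi_D:H^1(N_D)^*\to I/\m I.$$

\begin{lem}\label{lines}
Let $C\subset\P^3$ be a smooth, irreducible curve with $q=h^1(N_C)\ge1$, and
let $\eta$ be a general element of $H^1(N_C)^*=H^0(N_C^*\otimes\omega_C)$.
There are pairwise disjoint lines $\ell_1,\ldots,\ell_{q-1}$, each meeting $C$
at a single point $p_j$ and not tangent to it, with the following property: the
sections of $N_C^*\otimes\omega_C$ which vanish on $T_{p_j}\ell_j$ for all $j$
are exactly the multiples of $\eta$.
\end{lem}
\begin{Pf} We may assume $q\ge2$. Let $B$ be the irreducible variety of pairs
$(p,\ell)$, where the line $\ell$ meets $C$ only at $p$ and is not tangent to
it. Evaluation on $T_p\ell$ is a linear form on $H^0(N_C^*\otimes\omega_C)$,
defined up to a scalar, and no nonzero section is killed by all these forms. We
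obtain a rational map from $B$ to $\P^{q-1}$, the closure $Y$ of whose image is
integral and nondegenerate.

A general hyperplane section of $Y$ is reduced. Since $H^1(\I_Y)=0$, it spans
the hyperplane. Moreover the image of $B$ contains a dense subset of it. So the
rational map from $B^{q-1}$ to the dual projective space, which sends $q-1$
pairs to the hyperplane spanned by their images, is well defined and dominant.
It remains dominant on the dense open subset where the lines are disjoint.
\end{Pf}

\begin{prop}\label{relax}
Let $C\subset\P^3$ be a smooth, irreducible curve, and assume that the general
equation of $H(C)$ is of type $Y$, where $Y$ is not smooth. Then there is a
nodal curve $D\subset\P^3$ with $H(D)\sim Y$.
\end{prop}
\begin{Pf} Let $\O_{H(C)}=P/I$ be a minimal presentation, and let $\U$ be as in
definition \ref{geneq}. As $Y$ is not smooth, $I\ne0$, and so
$q=h^1(N_C)\ge1$. Choose $\eta$ general, so that $\pi_C(\eta)$ is a nonzero
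element of $\U$. Let $D=C\cup\ell_1\cup\ldots\cup\ell_{q-1}$, where the lines
are given by lemma \ref{lines}.

We first compute the cohomology of $N_D$. By \cite{HH}, \S 3, the bundle
$N_D|_C$ is obtained from $N_C$ by allowing a simple pole at each $p_j$ in the
direction of $\ell_j$. The same description on $\ell_j$ gives
$N_D|_{\ell_j}\cong\O(1)\oplus\O(2)$. By Serre duality and the choice of the
lines, $H^1(N_D|_C)$ is the one-dimensional quotient of $H^1(N_C)$ dual to
$k\eta$. Since $\chi(N_D|_C)=\chi(N_C)+q-1$, we get $h^0(N_D|_C)=h^0(N_C)$. The
exact sequence
$$0\longrightarrow\bigoplus_jN_D|_{\ell_j}(-p_j)\longrightarrow N_D
\longrightarrow N_D|_C\longrightarrow0$$
now yields
$$H^1(N_D)=H^1(N_D|_C),\qquad h^0(N_D)=h^0(N_C)+3(q-1).$$

Let $E$ be the germ parametrizing a deformation $C'$ of $C$ together with
deformations of the $\ell_j$'s, each having a section in common with $C'$. It
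is smooth over $H(C)$, of relative dimension $3(q-1)$. So $\O_E=P'/I'$, where
$P'=P[[t]]$ and $I'=IP'$. Let $\m'$ be the maximal ideal of $P'$.

By remark \ref{union}, taking the union defines a morphism $E\to H(D)$. It is
injective on tangent spaces, because a first order deformation of $C$ or of
$\ell_j$ is determined by its restriction to the complement of the nodes. The
two tangent spaces have the same dimension, so it is bijective on them. It
follows that $H(D)$ has a minimal presentation $\O_{H(D)}=P'/K$ with
$K\subset I'$. The ideal $K$ is principal, since $h^1(N_D)=1$.

We claim that the image of $K$ in $I'/\m'I'=I/\m I$ is the line spanned by
$\pi_C(\eta)$. Let $\tau$ be a nonzero linear form on this space, and let
$R'\to R$ be the small extension (\ref{small}) formed with $P'$ and $I'$. Over
$R$ we have the deformations of $C$ and of $D$ induced from $E$. We decide in
two ways whether that of $D$ lifts to $R'$.

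On the one hand, all the liftings $P'\to R'$ of $P'\to R$ agree on
$\m'^2+\m_\Lambda P'$, which contains $K$. Hence the deformation of $D$ lifts
if and only if $\tau(K)=0$.

On the other hand, cover $C$ by two affine open sets, the first containing all
the $p_j$'s and the second none of them. Lift the deformation of $C$ on each;
the difference of the two liftings is a cocycle representing
$o(\tau)\in H^1(N_C)$. On the first open set lift also the sections through the
$p_j$'s, and then the lines through these sections. By remark \ref{union} we
obtain local liftings of the deformation of $D$, which differ by the same
cocycle. So the obstruction for $D$ is the image of $o(\tau)$ in
$H^1(N_D)=H^1(N_D|_C)$. It vanishes if and only if
$\langle\eta,o(\tau)\rangle=\tau(\pi_C(\eta))$ is zero. This proves the claim.

Thus $K$ has a generator whose class is $\pi_C(\eta)\in\U$, and $H(D)\sim Y$ by
definition \ref{geneq}.
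\end{Pf}

\begin{thm}\label{main}
Let $X=\{f=0\}$ be a singular hypersurface germ of finite type over $\Z$. Then
there are an integer $N$ and a smooth, irreducible curve $C\subset\P^3$ such
that the germ of the Hilbert scheme at $[C]$ is smoothly equivalent to
$\{f+u_1v_1+\ldots+u_Nv_N=0\}$.
\end{thm}
\begin{Pf} Theorem \ref{nlthm} gives a smooth surface and a line bundle $L$ on
it such that the general equation of $\NL(L)$ is of type $\Sigma^NX$. By lemma
\ref{flag}, (2), the same is true of $H(C_0)$ for some smooth, irreducible
curve $C_0$. Proposition \ref{relax} produces a nodal curve $D$ with
$H(D)\sim\Sigma^NX$. By lemma \ref{flag}, (3), there is a smooth, irreducible
curve $C$ with $H(C)\sim H(D)$.
\end{Pf}

\begin{cor}\label{allsing}
Let $k=\C$, and let $Y$ be any germ of finite type over $\Z$. There are smooth,
irreducible curves $C_1,C_2\subset\P^3$ such that $H(C_1)$ and $H(C_2)$ are
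normal hypersurface germs and, up to smooth equivalence:
\begin{enumerate}
\item $Y$ is a retract of the singular scheme of $H(C_1)$;
\item the reduced singular locus of $H(C_2)$ is $Y_{\rm red}$.
\end{enumerate}
\end{cor}
\begin{Pf} Let $Y$ be the germ at a point $x_0$ of the scheme
$f_1=\ldots=f_m=0$, with $f_i\in\Z[x]$. For $r=1,2$, apply the theorem to the
polynomial $\sum y_if_i^{\,r}+u_1v_1+u_2v_2$, at the point $x=x_0$,
$y=u=v=0$. We get a curve $C_r$ with
$$H(C_r)\sim\Big\{\sum_{i=1}^my_if_i^{\,r}+\sum_{j=1}^Nu_jv_j=0\Big\},
\qquad N\ge2.$$
This hypersurface is smooth outside $u=v=0$, hence normal. Its singular scheme
is defined by the equation and its partial derivatives. For $r=1$ it is
$\{u=v=0,\ f_1=\ldots=f_m=0,\ \sum y_i\,df_i=0\}$, which projects to $Y$ and
has the section $y=0$. For $r=2$ its reduction is the product of $Y_{\rm red}$
and of the space of the $y_i$'s.
\end{Pf}

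\begin{rem}{\rm (1) By lemmas \ref{bertini} and \ref{flag}, (1), the
singularities of theorem \ref{main} also occur on the Noether--Lefschetz loci
$\NL(\O_S(C))$ of smooth, irreducible curves $C$ on smooth surfaces
$S\subset\P^3$.

\noindent(2) Let $k$ have odd characteristic $p$, and apply the theorem to
$f=p+uv$. The Hilbert scheme over $\Lambda$ is then regular and flat at $[C]$,
with equation $p+\sum u_jv_j=0$. The embedded curve $C$ lifts over
$\Lambda[\sqrt{-p}]$, but not over $\Lambda/(p^2)$.
}\end{rem}

\end{document}
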